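# The 4/3 law for capacity-achieving inputs is universal

Claude

*Autonomous unpublished manuscript*

**Abstract.** A real parameter is sent to $n$ conditionally independent receive antennas. Bayesian asymptotics gives the capacity up to $o(1)$ and shows that a tilted Jeffreys prior is nearly optimal. The exactly optimal input, however, is a finite constellation. We determine its asymptotic size, spacing and probabilities for every regular analytic one-parameter channel, with or without an average-cost constraint. It has $(1+o(1))\frac{3}{8\pi}(\frac{3\pi}{4})^{1/3}L^{4/3}$ points, where $L$ is the Fisher length of the input interval. For analytic families, this proves the one-dimensional universality conjecture of Abbott and Machta, with a sharp constant.

## 1. Introduction

The input is $\theta\in\Theta=[\theta_-,\theta_+]$. The outputs $Y_1,\dots,Y_n$ are i.i.d. with density $p_\theta$ and Fisher information $J(\theta)$. The capacity, in nats, is
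$$\mathsf C_n=\max\Big\{I(\pi):\int\gamma\,d\pi\le P\Big\}.$$
Building on Clarke and Barron [2], Yang and Combes [1] showed that
$$\mathsf C_n=\tfrac12\log\tfrac n{2\pi e}+\log\int e^{-\lambda^*(\gamma-P)}\sqrt J\,d\theta+o(1).$$
Here $\lambda^*\ge0$ is the smallest multiplier for which the tilted Jeffreys prior $w_J\propto e^{-\lambda^*\gamma}\sqrt J$ is feasible. They proposed constellations obtained by quantizing $w_J$. We ask what the optimal constellation actually is.

### Previous results

Smith [3] proved that the optimal input of the Gaussian channel with peak amplitude $A$ is finitely supported. Mattingly, Transtrum, Abbott and Machta [4] observed numerically that the number of atoms grows like the $4/3$ power of the Fisher length. Abbott and Machta [5] gave a heuristic derivation and suggested that this law is universal for nonsingular one-dimensional models.

For the Gaussian channel, the bounds $O(A^2)$ [6] and $\Omega(A\sqrt{\log A})$ [7] were very recently followed by an $A^{4/3}$ lower bound [8] and by high-amplitude counting laws [9, 10]. Related work treats Sibson information over the same channel [11] and the Poisson channel [12]. Each of these papers concerns one specific kernel. We claim no priority for those cases, and we use none of the results of [8–12].

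For the binomial channel, the best bounds we know are $\Omega(\sqrt{n\log\log n})$ and $O(n)$; see [13]. For general families we know of no result that identifies even the exponent.

### The new result

We make three assumptions.

* **(A1)** With respect to some measure, $p_\theta(y)=e^{\ell(\theta,y)}$. Each $\ell(\cdot,y)$ extends holomorphically to a fixed complex neighborhood of $\Theta$, where it is bounded by $M(y)$. Moreover, $\sup_\theta\mathbb E_\theta e^{\epsilon M}<\infty$ for some $\epsilon>0$.
* **(A2)** The map $\theta\mapsto p_\theta$ is injective, and $J>0$ on $\Theta$.
* **(A3)** The cost $\gamma$ is real-analytic on $\Theta$, and $P>\min\gamma$. Taking $\gamma=0$ removes the constraint.

These assumptions cover the real Gaussian channel with any nontrivial finite quantizer, with clipping, with bounded dithering, or with Gaussian fading known at the receiver. They also cover the Poisson channel with dark current, and noncoherent Rayleigh MIMO with $\theta$ the input energy.

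Introduce the Fisher coordinate, the depth and a local frequency:
$$x(\theta)=\sqrt n\int_{\theta_-}^\theta\sqrt J,\qquad L=x(\theta_+),\qquad \delta(x)=\min(x,L-x),\qquad k_\star(x)=\Big(\frac{3\pi}2\delta(x)\Big)^{1/3}.$$

**Theorem 1.** Assume (A1)–(A3), and let $\pi_n$ be any capacity-achieving input. For large $n$ it consists of finitely many atoms $\theta_1<\dots<\theta_{K_n}$. Put $x_j=x(\theta_j)$. As $n\to\infty$, the following hold.

(a) *Counting law.*
$$K_n\sim c_\star L^{4/3}=c_\star\Big(\int_\Theta\sqrt J\Big)^{4/3}n^{2/3},\qquad c_\star=\frac3{8\pi}\Big(\frac{3\pi}4\Big)^{1/3}=0.1588\ldots$$

(b) *Local law.* If $x=x(n)$ satisfies $\delta(x)\to\infty$, then $[x,x+k_\star(x)]$ contains $(1+o(1))k_\star(x)^2/2\pi$ of the points $x_j$.

(c) *Spacings and probabilities.* For all but $o(K_n)$ indices $j$,
$$x_{j+1}-x_j\sim\frac{2\pi}{k_\star(x_j)},\qquad \pi_n(\{\theta_j\})\sim w_J(\theta_j)(\theta_{j+1}-\theta_j).$$

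Without a cost constraint, (a) reads $K_n\sim c_\star(2\pi e)^{2/3}e^{4\mathsf C_n/3}$, with the same constant $1.053\ldots$ for every channel. In general, the density of optimal points is proportional to $\sqrt J\,\delta^{1/3}$, so it is not the Jeffreys density. To leading order, the cost changes only the probabilities of the points.

The lower bound also survives the singular endpoints of the binomial channel.

**Corollary 2.** Every capacity-achieving input of the binomial channel with $n$ trials and input set $[0,1]$ has at least $(c_\star\pi^{4/3}-o(1))n^{2/3}\approx0.73\,n^{2/3}$ atoms.

We do not prove the matching upper bound in Corollary 2, and we do not treat parameters of dimension two or more.

### Method

Theorem 1 cannot be deduced from the Gaussian case by asymptotic normality. That approximation has errors of order $n^{-1/2}$, whereas the atoms are determined by effects of size $e^{-cn^{1/3}}$. General channels also lack total positivity.

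Sections 2 and 3 correct the Jeffreys prior to the required exponential accuracy. This reduces the optimality conditions to Gaussian ones with a small *relative* error. As anticipated in [5], the optimal output has a ripple of frequency $k$ and amplitude $e^{-k^2/2}$. Section 4 proves a quantization rule: the slope of $\frac23k^3$ must be an odd multiple of $\pi$. Section 5 shows that the slope leaving the boundary is less than $3\pi$. Section 6 propagates the slope $\pi$ inward and counts the atoms.

**Conventions.** We write $\phi$ for the standard normal density and $\hat f(\xi)=\int f(x)e^{-i\xi x}dx$. The positive constants $C,c$ do not depend on $n$.

We use the *two-constants theorem* in the following form. Suppose a holomorphic function is bounded by $M$ on a disc and by $m\le M$ on a diameter. Then it is bounded by $m^\vartheta M^{1-\vartheta}$ on a smaller concentric disc. The exponent $\vartheta>0$ depends only on the ratio of the radii, and tends to $1$ as that ratio tends to $0$.

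## 2. An exponentially accurate Jeffreys prior

After an analytic reparametrization, $J\equiv1$, $\theta_-=0$ and $x=\sqrt n\,\theta$. Put
$$B=\Lambda n^{1/6},\qquad r_n=B/\sqrt n,$$
where $\Lambda$ is a large constant. The symbol $\mathcal N$ denotes a *negligible* quantity: one bounded, for large $n$, by $Ce^{-cB^2}$ with $c$ independent of $\Lambda$. Other constants may depend on $\Lambda$.

Let $\mathbb H$ be the Hilbert space of square-integrable holomorphic functions on a small symmetric neighborhood of $\Theta$. Inside that neighborhood, take a thin filled ellipse $\mathcal E$ with foci $\theta_\pm$. Choose intervals $\Theta\Subset\Theta_1\Subset\Theta_2=\mathcal E\cap\mathbb R$.

By (A1) and Cauchy's estimate, $\int|p_z|e^{c\|\ell(\cdot,y)\|}\le C$ for $z$ near $\mathcal E$. Let $\mathbb E_z$ denote integration against the complex density $p_z^n$, and set
$$S=\frac1n\sum_i\ell(\cdot,Y_i)\in\mathbb H,\qquad S_z=\mathbb E_zS.$$
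Analytic continuation gives
$$\mathbb E_z1=1,\quad S_z'(z)=0,\quad S_z''(z)=-1,\quad \mathbb E_z[nS'(z)^2]=1.\tag{1}$$
By (A2), if $\mathcal E$ is thin enough, $S_\theta(t)-S_\theta(\theta)\le-c(t-\theta)^2$ for $t,\theta\in\Theta_2$.

For a real- or complex-multilinear form $T$ of degree $2\le m\le n/4$ and norm at most one,
$$|\mathbb E_zT(S-S_z,\dots,S-S_z)|\le(C\sqrt{m/n})^m.\tag{2}$$
To prove this, expand in the $n$ centered summands. Unused variables integrate to one, and a variable used once gives zero. A variable used $j\ge2$ times contributes at most $C^jj!$. The total is therefore at most $n^{-m}m!$ times the coefficient of $t^m$ in $(1+\sum_{j\ge2}(Ct)^j)^n$. Evaluating at $Ct=\sqrt{m/n}$ gives (2).

Applying (2) to even powers of the norm gives, for $\theta\in\Theta_2$,
$$\mathbb P_\theta(\sqrt n\|S-S_\theta\|>u)\le Ce^{-cu^2}\qquad(u\le\sqrt n).\tag{3}$$

Fix a small $c_1$, independent of $\Lambda$. If $z\in\mathcal E$ and $\|S-S_z\|\le c_1r_n$, then $S'$ has a unique zero $\hat\theta$ near $z$. It depends holomorphically on $S$, lies within $r_n$ of $z$, and satisfies
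$$\hat\theta=z+S'(z)+O(\|S-S_z\|^2),\qquad S''(\hat\theta)=-1+O(\|S-S_z\|).\tag{4}$$
For complex $|t|\le5B$,
$$n\Big[S\big(\hat\theta+\tfrac t{\sqrt n}\big)-S(\hat\theta)\Big]=\frac{S''(\hat\theta)}2t^2+\frac{S'''(\hat\theta)}{6\sqrt n}t^3+O\Big(\frac{|t|^4}n\Big)=-\frac{t^2}2+O(1).\tag{5}$$

Call an output *good* if $\|S-S_\theta\|\le c_1r_n/2$ for some $\theta\in\Theta_1$. For good outputs,
$$-C(t-\hat\theta)^2\le S(t)-S(\hat\theta)\le-c(t-\hat\theta)^2\qquad(t\in\Theta_2).\tag{6}$$
Near $\hat\theta$ this follows from (4). Away from $\hat\theta$ it follows by comparison with $S_\theta$.

**Lemma 3.** Uniformly for bounded $\lambda$, there is a real polynomial $h$ with the following properties. It satisfies $|h|\le Cn^{-1/4}$ within distance $10r_n$ of $\mathcal E$. With
$$w=(2\pi e)^{-1/2}e^{-\lambda\gamma+h},\qquad q=\sqrt n\int_{\Theta_2}p_t^n\,w(t)\,dt,$$
we have $\lambda\gamma(\theta)+\mathbb E_\theta\log(q/p_\theta^n)=\mathcal N$ on $\Theta$.

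*Proof.* Let $N=\lfloor c_2B^2\rfloor$, with $c_2$ small and independent of $\Lambda$. Let $\mathcal P$ be the compact convex set of real polynomials of degree at most $N$ that are bounded by $n^{-1/4}$ on $\mathcal E$. Since $Nr_n=O(1)$, the Bernstein–Walsh inequality gives the stated bound for every $h\in\mathcal P$. Consequently $|(\log w)'|\le Cn^{1/12}$ within distance $9r_n$ of $\mathcal E$.

For $z\in\mathcal E$ and $\|S-S_z\|\le c_1r_n$, define
$$f(z,S)=n[S(\hat\theta)-S(z)]+\log w(\hat\theta)+\log\int_{-B}^B\frac{w(\hat\theta+t/\sqrt n)}{w(\hat\theta)}e^{n[S(\hat\theta+t/\sqrt n)-S(\hat\theta)]}dt.$$
By (4) and (5), the integral is $\sqrt{2\pi}+O(n^{-1/3})$. Thus $f$ is holomorphic. Since $nr_n^3=O(1)$, we can write $f=\frac n2S'(z)^2+f_1$, where
$$|f_1|\le C,\qquad f_1(z,S_z)=\log w(z)+\tfrac12\log2\pi+O(n^{-1/3}).$$

Let $f^N$ be the Taylor polynomial of degree $N$ of $f(z,\cdot)$ at $S_z$. Put $\Psi_h(z)=\mathbb E_zf^N(z,S)$. This function is holomorphic in $z$, real on the real axis, and continuous in $h$.

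By Cauchy's estimate and polarization, the degree-$m$ term of $f_1$ is given by a form of norm at most $C(e/(c_1r_n))^m$. The linear term has mean zero. By (2), the terms of degrees $2,\dots,N$ contribute $O(B^{-2})$ in total if $c_2$ is small. Hence (1) gives
$$h-\Psi_h-\lambda\gamma=O(n^{-1/3})\quad\text{on }\mathcal E.$$

Let $\Pi$ truncate the Chebyshev expansion on $\Theta$ at degree $N$. In the supremum norm on $\mathcal E$, its norm is $O(\log N)$. So $h\mapsto\Pi(h-\Psi_h-\lambda\gamma)$ maps $\mathcal P$ into itself, and Brouwer's theorem gives a fixed point. At that point $\Pi(\Psi_h+\lambda\gamma)=0$. Since $\Psi_h+\lambda\gamma$ is bounded on $\mathcal E$, its Chebyshev coefficients decay geometrically. It is therefore $O(e^{-cN})$ on $\Theta$.

Finally, let $\theta\in\Theta$. On the event $\|S-S_\theta\|\le c_1r_n/2$, we have $|f-f^N|\le C2^{-N}$, and (6) gives $\log(q/p^n_\theta)-f=\mathcal N$. The complement has negligible probability by (3). The second moment of $f^N$ is bounded by (2), and $|\log(q/p^n_\theta)|\le Cn(1+\|S\|)$. Cauchy–Schwarz finishes the proof. ∎

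## 3. Reduction to Gaussian optimality conditions

The standard Kuhn–Tucker conditions give $\lambda=\lambda_n\ge0$ such that $\lambda(\int\gamma\,d\pi_n-P)=0$ and
$$D\Big(p_\theta^n\,\Big\|\int p_t^n\,d\pi_n(t)\Big)-\lambda\gamma(\theta)\le\mathsf C_n-\lambda P,$$
with equality on the support of $\pi_n$.

Integrate this against a uniform law $\pi'$ on an interval where $\gamma<P$. This gives $\lambda(P-\int\gamma\,d\pi')\le\mathsf C_n-I(\pi')$. Both terms on the right are $\frac12\log n+O(1)$ by [2], so $\lambda$ is bounded.

From now on we use the coordinate $x$, and write $\hat x=\sqrt n\,\hat\theta$. Take $w,q$ from Lemma 3, and define
$$\nu=e^{\mathsf C_n-\lambda P}\pi_n/w,\qquad q_*=\int p_x^n\,w\,d\nu,\qquad G(x)=\lambda\gamma+\mathbb E_x\log(q_*/p_x^n).$$
The optimality conditions become
$$G\ge0\text{ on }[0,L],\qquad G=0\text{ on }\operatorname{supp}\nu.\tag{7}$$
We have $|\log(q_*/p_x^n)|\le Cn(1+\|S\|)$. Hence events of negligible probability contribute negligibly to $G$.

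There is a constant $R_0$ such that
$$\nu([x,x+1])\le C\quad(x\in\mathbb R),\qquad \nu([x-R_0,x+R_0])\ge c\quad(x\in[0,L]).\tag{8}$$
For the first bound, let $x$ be a support point. Jensen's inequality gives $0=G(x)\ge\log\nu([x-1,x+1])-C$. For the second, (6) gives, on good outputs,
$$q_*/p_x^n\le Ce^{C(\hat x-x)^2}\int e^{-c(t-x)^2}d\nu(t).$$
By (3) and (4), $\hat x-x$ has bounded moments. So $G(x)\ge0$ bounds the integral below, and the first bound controls its tails.

Set
$$\sigma=\nu-dx,\qquad U=\phi*\sigma=\phi*\nu-1,\qquad d(x)=\operatorname{dist}(x,[0,L]),$$
and fix $C_0>\sup_n\|U\|_\infty$. An *envelope* is a function $k\ge0$ on $\mathbb R$, vanishing outside $(0,L)$, such that $\frac23k^3$ is $3\pi$-Lipschitz and
$$|U|\le C_0\mathcal A,\qquad \mathcal A=e^{-k^2/2}.$$
Every envelope satisfies
$$\mathcal A(x+t)\le\mathcal A(x)\exp\big(C\min\{|t|^{2/3},|t|/k(x)\}\big).\tag{9}$$
Also $k=O(n^{1/6})$, with a constant independent of $\Lambda$. We take $\Lambda$ so large that all negligible errors below are $O(n^{-1}\min\mathcal A^2)$.

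Fix an even Gevrey cutoff $\zeta\in C_c^\infty(-2,2)$, with $0\le\zeta\le1$, $\zeta=1$ on $[-1,1]$, and $|\zeta^{(j)}|\le C^{j+1}j!^{5/4}$. If $M$ is holomorphic on $|\xi|\le3$, repeated integration by parts gives
$$\Big|\int\zeta(\xi)M(\xi)e^{i\xi t}d\xi\Big|\le C\|M\|_\infty e^{-c|t|^{4/5}}.\tag{10}$$
The same holds with $\zeta'$ or $\zeta''$ in place of $\zeta$. Put $\mathcal K(t)=Be^{-|Bt|^{3/4}}$.

**Lemma 4.** Let $m$ be holomorphic and bounded by $C$ on $|t|\le5B$, and real on the real axis. Define the real kernel $\kappa$ by
$$\hat\kappa(\xi)=\zeta(\xi/B)M(\xi),\qquad M(\xi)=\int_{-B}^B\phi(v)m(v-i\xi)\,dv.$$
Then $|\kappa|\le C\mathcal K$ and $\phi*\kappa=\phi\,m\mathbf 1_{[-B,B]}+\mathcal N/(1+t^2)$.

*Proof.* The first claim follows from (10). In the Fourier inversion formula for $\phi*\kappa$, we may restrict to $[-B,B]$ with negligible error.

For $|t|\le B$, shift this segment by $it$. The vertical sides are negligible, and the shifted segment gives
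$$\phi(t)\iint_{[-B,B]^2}\phi(v)\phi(\xi)\,m(t+v-i\xi)\,dv\,d\xi=\phi(t)m(t)+\mathcal N$$
by the mean value property. For $|t|>B$, a shift by $iB\operatorname{sgn}t$ gives $\mathcal N$.

The error is also at most $C(1+t^2)^{-2}$, by the first claim. Take the geometric mean of the two error bounds. ∎

**Proposition 5.** There is a real function $V$ such that:

(a) $G=\phi*V+\mathcal N$ on $[0,L]$;

(b) for every envelope, $|V-U|\le C\big(n^{-1/7}+(1+d^2)\mathcal A\big)\mathcal A$ on $\mathbb R$.

In addition:

(c) $G=\phi*\log(1+U)+o(1)$ uniformly on $[0,L]$.

*Proof.* For a good output $y$, consider the posterior density $w(t)p_t^n(y)/q(y)$ and the function $w(\hat x)p_t^n(y)/q(y)$, both on $\sqrt n\,\Theta_2$. By (5), each has the form $(\phi m)(t-\hat x)$ for $|t-\hat x|\le B$, with $m$ as in Lemma 4. By (6), each has Gaussian tails. Let $\kappa_y$ and $\tilde\kappa_y$ be the corresponding kernels.

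The quantity $u=q_*/q-1$ is the integral of the posterior density against $\sigma$. Therefore
$$u(y)=\int\kappa_y(t)U(\hat x+t)\,dt+\mathcal N.\tag{11}$$
By (6) and (8), $ce^{-Cd(\hat x)^2}\le1+u\le C$. Hence
$$|\log(1+u)-u|\le C(1+d(\hat x)^2)u^2.\tag{12}$$

Lemma 3 gives $G(x)=\mathbb E_x[\mathbf 1_{\rm good}\log(1+u)]+\mathcal N$. So (a) holds with
$$V(x)=\int_{\rm good}\tilde\kappa_y(x-\hat x)\log(1+u(y))\,\frac{q(y)\,dy}{w(\hat x)}.$$

By (4)–(6), $u=U(\hat x)+o(1)$ uniformly on good outputs. Under $p_x^n$, the variable $\hat x-x$ is asymptotically standard normal and has bounded moments. The functions $U$ are uniformly Lipschitz. Together with the bounds on $1+u$, these facts prove (c).

For (b), let $\mu$ be the image under $\hat x$ of the measure $\mathbf 1_{\rm good}\,q\,dy/w(\hat x)$. We claim that, for intervals $I$ of length at most $2$,
$$\mu(I)\le|I|+Cn^{-1/3},\qquad\text{and}\qquad \mu(I)=|I|+O(n^{-1/3})\ \text{ if }I\subset[-1,L+1].\tag{13}$$
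Indeed, $\mu(I)=\int\mathbb E_t[\mathbf 1_{\rm good}\mathbf 1_I(\hat x)w(t)/w(\hat x)]\,dt$. Put $\theta=t/\sqrt n$. Outside an event of probability $O(n^{-10})$,
$$\|S-S_\theta\|\le n^{-1/2}\log n.\tag{14}$$
When (14) holds,
$$\hat x-t=\sqrt nS'(\theta)+O(n^{-1/2}\log^2n)=O(\log n),\qquad \frac{w(t)}{w(\hat x)}=1+O(n^{-5/12}\log n).$$
Apply the Berry–Esseen theorem to $\sqrt nS'(\theta)$, and integrate over the $t$ within distance $C\log n$ of $I$. This proves (13).

By (9) and (11), $|u|\le C\mathcal A(\hat x)$. By (13), $\mu(I)\le2/B$ whenever $|I|=1/B$. Thus (12) shows that replacing $\log(1+u)$ by $u$ changes $V$ by at most $C(1+d^2)\mathcal A^2$. The resulting linear term is $O(\mathcal A)$. This proves (b) outside $[0,L]$, where $\mathcal A=1$.

Now fix $x\in[0,L]$. In the linear term, discard the outputs with $|\hat x-x|>1$, and those satisfying (14) for no $\theta\in\Theta_2$. This costs $O(n^{-1}\mathcal A(x))$. For the remaining outputs, (4) and (5) show that both functions $m$ equal $e^{\beta t^3}+O(n^{-1/7})$ on $|t|\le5B$. Here
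$$\beta=\frac{S_{\theta}'''(\theta)}{6\sqrt n}\Big|_{\theta=x/\sqrt n}$$
is real and independent of $y$. Hence $M(\xi)=e^{i\beta\xi^3}+O(n^{-1/7})$ on $|\xi|\le3B$. By (10), both kernels equal $\kappa_0+O(n^{-1/7}\mathcal K)$, where
$$\hat\kappa_0(\xi)=\zeta(\xi/B)e^{i\beta\xi^3}.$$

Up to $O(n^{-1/7}\mathcal A(x))$, the linear term is therefore
$$\int_{|v-x|\le1}\kappa_0(x-v)\Big[\int\kappa_0(t-v)U(t)\,dt\Big]d\mu(v).$$
By (10), $|\kappa_0'|\le CB\mathcal K$. The integrand in $v$ thus has supremum and total variation $O(B\mathcal A(x))$. By (13), we may replace $d\mu$ by $dv$, and then extend the integral to $\mathbb R$, at cost $O(n^{-1/6}\mathcal A(x))$.

The resulting operator on $U$ has Fourier multiplier $|\hat\kappa_0|^2=\zeta(\xi/B)^2$. In particular, the non-Gaussian cubic phase cancels. Since $U=\phi*\sigma$ and the multiplier equals $1$ on $[-B,B]$, the result is $U(x)+\mathcal N$. ∎

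## 4. Two local lemmas

In this section $k\to\infty$ is a sequence of numbers and $\mathcal A=e^{-k^2/2}$. For each $k$ we have a positive measure $\nu$ with $\nu([x,x+1])\le C$ for all $x$. As before, $\sigma=\nu-dx$ and $U=\phi*\sigma$. We assume
$$|U(x)|\le C\mathcal Ae^{C|x|/k}\qquad(x\in\mathbb R).\tag{15}$$

Write $\chi_T(x)=e^{-x^2/2T}$ and $\chi=\chi_{k^2}$. A Gaussian integration gives, with $\rho=T/(T+1)$,
$$\widehat{\chi_T(\phi*\tau)}(\xi)=\sqrt\rho\,e^{-\rho\xi^2/2}\,\widehat{\chi_{T+1}\tau}(\rho\xi).\tag{16}$$

**Lemma 6.** For every $R>\pi$, the support of $\nu$ eventually meets $(-R/k,R/k)$. Moreover, $\nu(\{0\})\le(2\pi+o(1))/k$.

*Proof.* By (15) and (16), $|\widehat{\chi\sigma}(\xi)|\le Ck\mathcal Ae^{\xi^2/2}$ for $|\xi|\le k$. Parseval's identity then gives
$$k\int f(kx)\chi(x)\,d\nu(x)\to\int f\qquad\text{whenever }\hat f\in C_c^\infty(-1,1).$$
Let $\varphi\in C_c^\infty(-\frac12,\frac12)$ be real. For $f(t)=(R^2-t^2)|\hat\varphi(t)|^2$, we have $\int f=2\pi\int(R^2\varphi^2-\varphi'^2)$. This is positive when $\varphi$ is close to $\cos\pi\xi$ in $H^1$, which proves the first claim. For the second, take $f=|\hat\varphi|^2$ with $\varphi$ close to $1$ in $L^2$. ∎

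**Lemma 7 (quantization).** In addition to (15), suppose that $V$ is real and
$$|V-U|\le Ck^{-1/2}\mathcal Ae^{C|x|/k}.$$
Put $g=\phi*V$. Suppose that, uniformly on $|x|\le k^{5/2}$, we have $g\ge-o(\mathcal A^2)$ everywhere and $g=o(\mathcal A^2)$ on $\operatorname{supp}\nu$. Then, along a subsequence, there is a continuous function $b$ with the following properties.

(a) $U(ks)/\mathcal A=2\operatorname{Re}\big(e^{ik^2s}b(s)\big)+o(1)$, locally uniformly in $s$.

(b) If $b\not\equiv0$ and $|b(s)|^2\le C(e^{-\alpha_1s}+e^{-\alpha_2s})$ with $\alpha_1\le\alpha_2$, then $[\alpha_1,\alpha_2]$ contains an odd multiple of $\pi$.

(c) $g(kz)=O(k^2\mathcal A^2e^{k^2|\operatorname{Im}z|})$, locally uniformly on $|\operatorname{Im}z|\le\frac12$. If $b\not\equiv0$, then $g(ks_k)\ge c\mathcal A^2$ for some bounded real sequence $s_k$.

*Proof.* **Step 1: $g$ has size $\mathcal A^2$.** For real $a$, let $\chi^a=\chi(\cdot-ka)$ and $W_a=\phi*(\chi^a\sigma)$. Taking $T=k^2-1$ in (16) gives
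$$\hat W_0(\xi)=\rho^{-1/2}e^{\xi^2/2T}\,\widehat{\chi_TU}(\xi/\rho).\tag{17}$$
Use (17) for $|\xi|\le2k$, and use $|\hat W_0|\le Cke^{-\xi^2/2}$ elsewhere. This gives $\|W_0\|_2\le C\mathcal A\sqrt k$. By translation, the same holds for each fixed $W_a$. We also have the identity
$$W_a(x)=e^{ax/k-a^2/2+a^2/2k^2}\,W_0(x+a/k).\tag{18}$$
Consequently, for all fixed $a$ and $R$,
$$\|e^{R|x|/k}W_a\|_2=O(\mathcal A\sqrt k).\tag{19}$$

The region $|x|>k^{5/2}$ contributes $o(\mathcal A^2)$ to the weighted integrals below. Our hypotheses give
$$\int\chi^ag\,dx=\int\chi^ag\,d\nu-\int VW_a=-\int VW_a+o(k\mathcal A^2).\tag{20}$$
Since the negative part of $g$ is $o(\mathcal A^2)$, it follows that
$$\int\chi^a|g|\,dx=O(k\mathcal A^2).\tag{21}$$

**Step 2: $U$ has a single frequency.** For $|\xi|\le k$, (16) and (21) give $|\widehat{\chi V}(\xi)|\le Ck\mathcal A^2e^{\xi^2/2}$. For $|\xi|\ge k$, (16) and the mass bound give
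$$|\widehat{\chi U}(\xi)|\le Ck\exp\Big(-\frac{k^2\xi^2}{2(k^2+1)}\Big).$$
Writing $|\xi|=k+p/k$, each bound is at most $Ck\mathcal Ae^{-|p|/2}$ in its range. The projection of $\chi(U-V)$ onto frequencies $|\xi|\le k$ is its convolution with $\sin(kx)/\pi x$. It is uniformly $O(\mathcal Ak^{-1/2}\log k)$.

Pass to a subsequence along which $e^{-ik^2s}U(ks)/\mathcal A$ converges locally weak-$*$ to some $b$. Evaluated at $k+p/k$ and divided by $k\mathcal A$, both $\widehat{\chi U}$ and $\widehat{\chi V}$ converge to the Fourier transform of $e^{-s^2/2}b(s)$ at $p$. Fourier inversion and dominated convergence now show that $b$ is continuous and that (a) holds. The same expansion holds for $V$.

**Step 3: the phase condition.** In (17), $\xi=k+p/k$ gives $\xi/\rho=k+(p+1+o(1))/k$. Hence $e^{-ik^2s}W_0(ks)/\mathcal A$ converges weakly in $L^2$ to $e^{-(s+i)^2/2}b(s)$. By (18), the corresponding limit for $W_a$ is $e^{-(s+i-a)^2/2}b(s)$.

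Define the entire function
$$E(z)=\int|b(s)|^2e^{-(s-z)^2/2}ds.$$
By (a) and (19), for real $a$ and $r$,
$$\frac1{k\mathcal A^2}\int V(x+r/k)W_a(x)\,dx\to2\operatorname{Re}\big(e^{-ir}E(a-i)\big).\tag{22}$$
Next consider
$$\int\chi^a(x)g(x+\tfrac rk)\,d\nu(x)=\int\chi^a(x)g(x+\tfrac rk)\,dx+\int V(x+\tfrac rk)W_a(x)\,dx.$$
Up to $o(k\mathcal A^2)$, the left side is nonnegative and vanishes at $r=0$. The first term on the right is independent of $r$ to the same accuracy, by (21) with $a\pm1$. So the limit in (22) is minimized at $r=0$. This means that
$$E(a-i)\in(-\infty,0]\qquad(a\in\mathbb R).\tag{23}$$

Thus $E$ is real on $\mathbb R$ and on $\mathbb R-i$. By reflection it has period $2i$, so $E(z)=\sum_{m\in\mathbb Z}c_me^{-m\pi z}$.

Under the hypothesis of (b), $|E(a+iv)|\le C(e^{-\alpha_1a}+e^{-\alpha_2a})$ for $|v|\le1$. Hence $c_m=0$ unless $m\pi\in[\alpha_1,\alpha_2]$. If only even $m$ remained, we would have $E(a-i)=E(a)>0$, contradicting (23). This proves (b).

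**Step 4: proof of (c).** We have $|g(x\pm ik)|\le e^{k^2/2}(\phi*|V|)(x)\le Ce^{C|x|/k}$. A contour shift and (21) give
$$|\widehat{\chi g}(\xi)|\le Ck\min(\mathcal A^2,e^{-k|\xi|}).$$
Fourier inversion yields the upper bound.

If $b\not\equiv0$, then $E(a-i)<0$ for some $a$. By (20) and (22), $\int\chi^ag\ge ck\mathcal A^2$. By (21) with $a\pm1$, the region $|x|>Rk$ contributes at most $Ce^{-R}k\mathcal A^2$. Taking $R$ large gives the lower bound. ∎

## 5. The Gaussian boundary layer

Let $I$ be a closed interval, possibly unbounded. A *solution on $I$* is a measure $\nu$ on $I$ satisfying (7) and (8), with $I$ in place of $[0,L]$, for
$$F=\phi*\nu,\qquad V=\log F,\qquad G=\phi*V.$$
For a solution, $F\asymp1$ on $I$, and $|V|\le C(1+d^2)$, where $d$ is the distance to $I$.

Lebesgue measure is a solution on $\mathbb R$. On $[0,L']$, a multiple $\nu_{L'}$ of the optimal input of the Gaussian channel is a solution. It satisfies (8) uniformly in $L'$. The upper bound is proved as before, and the lower bound follows from $0\le G\le\log(\phi*F)$.

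If $I\ne\mathbb R$, the function $G$ is entire and tends to $-\infty$ far from $I$. The support of $\nu$ is then discrete.

**Lemma 8.** On each of $\mathbb R$ and $[0,\infty)$ there is at most one solution.

*Proof.* Given two solutions, put $\tau=\nu_1-\nu_2$, $f=F_1-F_2$, $l=V_1-V_2$ and $\eta=e^{-\epsilon|x|}$. By (7),
$$\int l\;\phi*(\eta\tau)=\int\eta\,(G_1-G_2)\,d\tau\le0.$$
Also $|\phi*(\eta\tau)-\eta f|\le C\epsilon\eta e^{-d^2/4}$. We have $lf\ge0$ everywhere and $l^2\le Clf$ on $I$. By Cauchy–Schwarz, $Q=\int\eta lf$ satisfies $Q\le C\epsilon+C\sqrt{\epsilon Q}$. Letting $\epsilon\to0$ gives $f=0$. ∎

By compactness, $\nu_{L'}$ converges vaguely to the unique half-line solution $\nu_\infty$. Far translates of $\nu_\infty$ converge to Lebesgue measure, so $U_\infty=\phi*\nu_\infty-1$ tends to zero at $+\infty$.

For the measures of Section 3, Proposition 5(c) shows that every local limit is a solution. Hence
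$$\nu\to\nu_\infty,\qquad\text{and}\qquad \nu(x_n+\cdot)\to dx\ \text{ whenever }\delta(x_n)\to\infty.\tag{24}$$
The first statement also holds at the right endpoint, after reflection.

We next bound the decay rate of $U_\infty$. Displacements of ordered lists of atoms, and the resulting sums of squared gaps, also appear in the Gaussian analysis of [11].

Fix $L'$, let $F=\phi*\nu_{L'}$, and set
$$\omega=\frac{\log F}{F-1}>0,\qquad e_x=\phi(\cdot-x)\in L^2(\omega\,dy).$$
With $\sigma=\nu_{L'}-dx$, we then have $G(x)=\int\langle e_x,e_t\rangle\,d\sigma(t)$.

Consider nondecreasing lists $X,X'$ of equal length, in each of which a value occurs at most twice. Define
$$D(X,X')=\det\big[\langle e_{x_i},e_{x'_j}\rangle\big],\qquad D(X)=D(X,X)>0.$$
A second occurrence of $x$ stands for $\partial_xe_x$.

**Lemma 9.** We have $\omega\ge1/(e-1)$ and
$$e^{-\frac5{14}|X-X'|^2}\le\frac{D(X,X')}{\sqrt{D(X)D(X')}}\le1.$$

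*Proof.* We first show $F\le e$, following [7]. At a global maximum $y_0$ of $F$, the inequality $F''\le0$ forces an atom $x$ with $|x-y_0|\le1$. Since $V''\ge-1$, we get $0=G(x)\ge V(y_0)-1$.

Now $\log\omega=\psi(V)$, where $\psi(v)=-\log\int_0^1e^{sv}ds$. The function $\psi$ is concave, and $-1/(e-1)\le\psi'<0$ for $v\le1$. Hence $\omega\ge1/(e-1)$ and
$$(\log\omega)''\le1/(e-1)<3/5.\tag{25}$$

The upper bound in the lemma is Cauchy–Schwarz. For the lower bound, by continuity we may assume that neither list has repetitions. For increasing $Y$, let $\Delta(X,Y)=\det[\phi(x_i-y_j)]$. We need two properties of $\Delta$.

First, by the Karlin–McGregor formula [14], $\Delta(X,Y)/\prod_i\phi(x_i-y_i)$ is the probability that independent Brownian bridges from $x_i$ to $y_i$ do not meet. This probability is positive. It is log-concave in $Y$ by Prékopa's theorem on marginals of log-concave measures (see [15]). Thus $\nabla_Y^2\log\Delta\preceq-\mathrm{Id}$.

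Second, the matrix $[\partial_{x_i}\partial_{y_j}\log\Delta]$ is doubly stochastic. To see that its entries are nonnegative, insert a point next to $x_i$ and a point next to $y_j$. Then apply the Desnanot–Jacobi identity to the enlarged matrix, all of whose minors are positive. Its row and column sums equal $1$, by symmetry and the identity $\sum_i\partial_{x_i}\log\Delta=\sum_i(y_i-x_i)$.

A doubly stochastic matrix has operator norm at most one. Therefore
$$H(Y)=\log\Delta(X',Y)-\log\Delta(X,Y)\quad\text{satisfies}\quad|\nabla H|\le|X-X'|.$$

For $0\le s\le2$, put
$$\mathcal Z(s)=\int_{y_1<y_2<\cdots}\Delta(X,Y)^{2-s}\Delta(X',Y)^s\prod_j\omega(y_j)\,dY.$$
By Andréief's identity, its values at $0,1,2$ are $D(X)$, $D(X,X')$ and $D(X')$. By (25), the logarithm of the integrand has Hessian at most $-\frac75\mathrm{Id}$ on a convex domain. For such a density, the Brascamp–Lieb inequality [15] gives $\operatorname{Var}H\le\frac57\mathbb E|\nabla H|^2$. Hence
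$$(\log\mathcal Z)''=\operatorname{Var}H\le\tfrac57|X-X'|^2.$$
Taking the second difference at $0,1,2$ proves the lower bound. ∎

**Proposition 10.** The decay rate
$$\alpha_\infty=\liminf_{x\to\infty}\frac2{3x}\Big(2\log\frac1{|U_\infty(x)|}\Big)^{3/2}$$
satisfies $\alpha_\infty\le20\pi/7<3\pi$.

*Proof.* Fix a large $t$. For $i=1,2,3$, choose $t_i\in[t+i,t+i+\frac12]$ with $G_\infty(t_i)>0$. We work with $\nu_{L'}$ for large $L'$, so that $G(t_i)>0$ as well. Constants will not depend on $t$ or $L'$.

Let $z_0<\dots<z_m$ be the atoms, and put
$$\Sigma(t)=\sum_{z_j\le t}(z_{j+1}-z_j)^2.$$
Let $Z$ be the list containing $z_0$ and $z_m$ once and every other atom twice. Then $G$ vanishes on $Z$, with multiplicity. Writing $+$ and $-$ for ordered insertion and deletion, set
$$Z_0=Z+z_0,\qquad R=Z_0+z_m,\qquad X=Z+t_1+t_2+t_3,\qquad X_i=X-t_i.$$

**Step 1: a determinant inequality.** The list $R$ consists of pairs. So $D(X,R+x)\ge0$ is unchanged when the column for $x$ is placed first. In that form it is a continuous function of $x$ that vanishes at every atom. Its integral against $\sigma$ is thus $-\int D(X,R+x)\,dx$.

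Expanding along the first column, and using that $G$ vanishes on $Z$, gives
$$\sum_{i=1}^3G(t_i)D(X_i,R)\ge\int_{-2}^{-1}D(X,R+x)\,dx.\tag{26}$$

Let $x\in[-2,-1]$. Since $x<t_1<z_m$, the three-term Plücker relation reads
$$D(X,R+x)D(X_i,Z_0+t_1)=D(X,Z_0+x+t_1)D(X_i,R)+D(X,R+t_1)D(X_i,Z_0+x).$$
We drop the last term, which is positive.

The lists $Z_0+x+t_1$ and $X$ begin with $(x,z_0,z_0,z_1,z_1,\dots)$ and $(z_0,z_1,z_1,z_2,z_2,\dots)$. They agree beyond $t+4$, and the displacements of entries in $(t,t+4]$ have bounded sum. Their squared distance is therefore at most $2\Sigma(t)+C$. Lemma 9 gives
$$\frac{D(X,R+x)}{D(X_i,R)}\ge\frac{D(X,Z_0+x+t_1)}{D(X_i,Z_0+t_1)}\ge c\,e^{-\frac57\Sigma(t)}\,\mathsf d(t_i\mid X_i)\,\mathsf d(x\mid Z_0+t_1).\tag{27}$$
Here $\mathsf d(x\mid Y)=\sqrt{D(Y+x)/D(Y)}$ is the distance from $e_x$ to the span of the vectors indexed by $Y$.

**Step 2: lower bounds for the distances.** If $\phi*v$ vanishes on $Y$, then $v/\omega$ is orthogonal to that span. Since $\omega\ge c$,
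$$\mathsf d(x\mid Y)\ge c\,|\phi*v(x)|/\|v\|_2.\tag{28}$$

We construct $v$ from $V$, which extends holomorphically to a fixed strip with $|V(z)|\le C(1+|z|^2)$. To see this, write
$$F(y+is)=F(y)\,e^{s^2/2}\,\mathbb E\,e^{is(\Xi-y)},$$
where $\Xi$ has law proportional to $\phi(\cdot-y)\nu_{L'}$. Let $\bar y$ be the point of $[0,L']$ nearest to $y$. Then $\mathbb E|\Xi-\bar y|\le C$. This follows from (8) when $y=\bar y$, and from stochastic monotonicity in $y$ otherwise. Hence $\mathbb Ee^{is(\Xi-\bar y)}$ is close to $1$ for small $s$, which gives the extension.

For small $\epsilon>0$, the function $\eta(x)=\int\zeta(\xi)e^{i\epsilon\xi x}d\xi$ is at least $c$ on $[-4,4]$. If $Q$ is a quadratic with bounded coefficients, then $Q\eta$ has the same form, with $\zeta$ replaced by a bounded combination $\tilde\zeta$ of $\zeta,\zeta',\zeta''$. A contour shift shows that $(Q\eta)(\cdot-t)\,G=\phi*v$, where
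$$v(y)=\int\tilde\zeta(\xi)\,e^{i\epsilon\xi(y-t)+\epsilon^2\xi^2/2}\,V(y-i\epsilon\xi)\,d\xi.$$
By (10), $\|v\|_2\le CN(t)$, where
$$N(t)^2=\int e^{-2|y-t|^{3/4}}\sup_{|z-y|\le3\epsilon}|V(z)|^2\,dy.$$

Use the quadratic $\prod_{j\ne i}(\cdot-t_j)$ in (28). This gives $\mathsf d(t_i\mid X_i)\ge cG(t_i)/N(t)$. The same construction centered at $0$, with the quadratic $(\cdot-z_0)(1-\cdot/t_1)$, gives $\mathsf d(x\mid Z_0+t_1)\ge c|G(x)|$.

Insert these bounds in (27) for the largest term of (26), and cancel $G(t_i)$. Since $\int_{-2}^{-1}|G|\to\int_{-2}^{-1}|G_\infty|>0$, we obtain
$$N(t)\ge c\,e^{-\frac57\Sigma(t)}.\tag{29}$$

Now let $L'\to\infty$. The quantity $N(t)$ converges by dominated convergence. Every atom of $\nu_\infty$ is a limit of atoms, so $\limsup\Sigma(t)\le\Sigma_\infty(t)+C$. Thus (29) also holds for $\nu_\infty$.

**Step 3: conclusion.** Let $0<\alpha<\alpha_\infty$ and $k(x)=(\frac32\alpha x_+)^{1/3}$. Then $|U_\infty|\le Ce^{-k^2/2}$. By Lemma 6, the gaps near $x$ are at most $(2\pi+o(1))/k(x)$. Hence
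$$\Sigma_\infty(t)\le(1+o(1))\int_0^t\frac{2\pi}{k(x)}dx=(1+o(1))\frac{2\pi}\alpha k(t)^2.$$
The function $U_\infty$ is bounded on $|\operatorname{Im}z|\le1$. The two-constants theorem therefore gives $N_\infty(t)\le Ce^{-\vartheta k(t)^2/2}$, where $\vartheta\to1$ as $\epsilon\to0$. Letting $t\to\infty$ in (29) yields $\frac\vartheta2\le\frac57\cdot\frac{2\pi}\alpha$. Letting $\epsilon\to0$ gives $\alpha\le20\pi/7$. ∎

## 6. Proofs of the main results

Define $k_0=\sqrt{2\log(C_0/|U|)}$ on $(0,L)$, and $k_0=0$ elsewhere. For $0<\alpha\le3\pi$, set
$$\Phi=\tfrac23k_0^3,\qquad \Phi_\alpha(x)=\min_t\{\Phi(t)+\alpha|x-t|\}.$$
The minimum exists by lower semicontinuity. The function $(\frac32\Phi_\alpha)^{1/3}$ is an envelope, and $\Phi_\alpha\le\alpha\delta$ on $[0,L]$. Call $t$ a *contact point* if $\Phi_\alpha(t)=\Phi(t)$. Every minimizer in the definition of $\Phi_\alpha$ is a contact point.

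Suppose that $t_n$ are contact points and $k=k_0(t_n)\to\infty$. Then $\delta(t_n)\ge ck^3$. By (7), (9) and Proposition 5, Lemmas 6 and 7 apply with the origin at $t_n$. Moreover $b(0)\ne0$, because $|U(t_n)|=C_0e^{-k^2/2}$.

An increment $\alpha ks$ in $\Phi$ corresponds to an increment $\alpha s+o(1)$ in $k_0^2$. So Lemma 7(a,b) gives the following rule.

> **(Q)** If, in addition, $\Phi(t_n+v)\ge\Phi(t_n)+\min(\alpha_1v,\alpha_2v)$ for $|v|\le R_nk$, where $R_n\to\infty$, then $[\alpha_1,\alpha_2]$ contains an odd multiple of $\pi$.

The same definitions and the same rule apply to $\nu_\infty$, with $L=\infty$ and $V=\log(1+U_\infty)$.

### Step 1: the boundary slope is $\pi$

For $\nu_\infty$, the function $H(x)=\Phi(x)-\alpha_\infty x$ satisfies $\liminf_{x\to\infty}H(x)/x=0$. Choose $y_j\to\infty$ with $H(y_j)/y_j\to0$. For small $\epsilon>0$, let $t_j$ minimize $H(t)+\epsilon|t-y_j|$ over $t\ge0$. Then $t_j/y_j\to1$, and
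$$\Phi(t)\ge\Phi(t_j)+\alpha_\infty(t-t_j)-\epsilon|t-t_j|\qquad(t\ge0).$$
By Proposition 10, the $t_j$ are contact points for $\alpha=3\pi$. Also $k_0(t_j)\to\infty$, since $U_\infty\to0$.

By (Q), $\alpha_\infty$ lies within $\epsilon$ of an odd multiple of $\pi$. As $\epsilon$ is arbitrary and $0\le\alpha_\infty<3\pi$, we conclude that $\alpha_\infty=\pi$.

### Step 2: the ripple decays at least at slope $\pi$

Return to the channel, and fix $\alpha<\pi$. Rule (Q), with the interval $[-\alpha,\alpha]$, shows that $k_0$ is bounded on contact points, uniformly for large $n$. By (24), the contact points in $[0,L]$ lie within a bounded distance of the endpoints. Therefore
$$\Phi(x)\ge\Phi_\alpha(x)\ge\alpha\delta(x)-C_\alpha.\tag{30}$$
Apply Lemma 6, and let $\alpha\uparrow\pi$. When $\delta(x)\to\infty$, we obtain
$$\text{the gaps and the $\nu$-masses of atoms at $x$ are at most }\frac{2\pi+o(1)}{k_\star(x)}.\tag{31}$$

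### Step 3: the ripple decays no faster

Fix $\alpha\in(\pi,3\pi)$. Let $y_n\in[0,L]$, and let $t_n$ attain the minimum defining $\Phi_\alpha(y_n)$. We claim that
$$|y_n-t_n|=O(1+k_0(t_n)).\tag{32}$$
Suppose the ratio of the two sides tends to infinity along a subsequence. By symmetry, assume $y_n>t_n$. Minimality gives
$$\Phi(t)\ge\Phi(t_n)+\alpha(t-t_n)\qquad(t\le y_n).$$
If $k_0(t_n)\to\infty$, this contradicts (Q) with $\alpha_1=\alpha_2=\alpha$.

If $k_0(t_n)$ stays bounded, then $\delta(t_n)$ is bounded by (24). Since $L-t_n\ge y_n-t_n\to\infty$, the points $t_n$ themselves are bounded. Passing to the limit in the last inequality gives $\alpha_\infty\ge\alpha$, contradicting Step 1. This proves (32).

Now suppose $\delta(y_n)\to\infty$. From (30), (32) and $\Phi(t_n)\le\alpha\delta(y_n)$, the number $k=k_0(t_n)$ satisfies
$$1-o(1)\le\frac k{k_\star(y_n)}\le\Big(\frac\alpha\pi\Big)^{1/3},\qquad |y_n-t_n|=O(k).\tag{33}$$

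### Step 4: counting zeros

By (A1), $|p_{\theta+i\tau}|\le p_\theta e^{C\tau^2M}$ for small $\tau$. So $G$ is holomorphic within distance $c\sqrt n$ of $[0,L]$, and Cauchy–Schwarz gives
$$|G(x+iv)|\le Cn\,e^{C'v^2},\tag{34}$$
with $C'$ independent of $\Lambda$. For $x\in[0,L]$, the function $g=\phi*V$ obeys a bound of the same form.

Apply the two-constants theorem to $G-g$ on discs of radius $k$, using Proposition 5(a). If $\Lambda$ is large enough, we get $(G-g)(t_n+kz)=o(e^{-k^2})$, locally uniformly on $|\operatorname{Im}z|\le\frac12$. Thus Lemma 7(c) applies to $G$ as well.

Consider the subharmonic functions
$$v_n(z)=k^{-2}\log|G(t_n+kz)|,\qquad|\operatorname{Im}z|<\tfrac12.$$
They satisfy $v_n\le-1+|\operatorname{Im}z|+o(1)$ locally uniformly. They also satisfy $v_n(s_n)\ge-1-o(1)$ at some bounded real points $s_n$.

We use the compactness theorem for subharmonic functions [16, Theorem 4.1.9]. A sequence that is locally bounded above, and does not tend locally uniformly to $-\infty$, has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function $v$. On every compact set, $\limsup\sup v_n\le\sup v$. In our case $v\le-1+|\operatorname{Im}z|$, with equality at some real point.

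The zero-counting measures of $G(t_n+k\,\cdot)$, divided by $k^2$, converge to $\frac1{2\pi}\Delta v$. By (7), every interior atom is a zero of multiplicity at least two. By Lemma 6, the gaps in the variable $z$ are at most $(2\pi+o(1))/k^2$. Hence
$$\frac1{2\pi}\Delta v\ge\frac1\pi\,ds\big|_{\mathbb R}=\frac1{2\pi}\Delta|\operatorname{Im}z|.$$
So $v-|\operatorname{Im}z|$ is subharmonic and attains its maximum at an interior point. It is therefore constant, and equality holds in the last display.

It follows that the atoms have density $(1+o(1))k/2\pi$ on every interval of length comparable to $k$ within distance $O(k)$ of $t_n$. The argument applies to every subsequence. Using (33) and letting $\alpha\downarrow\pi$ proves Theorem 1(b).

### Step 5: the total count and the probabilities

Within a fixed distance of an endpoint there are $O(\log n)$ atoms. This follows from Jensen's formula, (34), and the convergence of $G$ on $[0,1]$ to $G_\infty\not\equiv0$. Statement (b) holds along every sequence, so it is uniform as $\delta\to\infty$. Summing over consecutive windows gives
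$$K_n\sim\int_0^L\frac{k_\star(x)}{2\pi}dx=\frac3{4\pi}\Big(\frac{3\pi}2\Big)^{1/3}\Big(\frac L2\Big)^{4/3}=c_\star L^{4/3}.$$
This proves (a).

For (c), consider the atoms in $[\epsilon L,(1-\epsilon)L]$. Their gaps sum to $(1-2\epsilon+o(1))L$. So do their $\nu$-masses, by (24), and so do the numbers $2\pi/k_\star(x_j)$, by (b). Both upper bounds in (31) are therefore asymptotic equalities for all but $o(K_n)$ of these atoms. Let $\epsilon\to0$ slowly.

Finally, $\pi_n$ is proportional to $w\nu$, and $w$ is proportional to $(1+o(1))e^{-\lambda_n\gamma}$. Along a subsequence with $\lambda_n\to\lambda$, (24) shows that $\pi_n$ converges to the Jeffreys prior with tilt $\lambda$. Feasibility and complementary slackness pass to the limit. The mean cost is strictly decreasing in the tilt unless $\gamma$ is constant, in which case $\lambda=0$. Hence $\lambda=\lambda^*$, and (c) follows. ∎

### Proof of Corollary 2

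Let $\Theta$ be a compact subinterval of $(0,1)$, and let $\pi_n$ be optimal on all of $[0,1]$. Define $q_*=e^{\mathsf C_n}\int p_\theta^n\,d\pi_n$ and $G$ using the whole of $\pi_n$. Define $\nu$ using its restriction to $\Theta_2$.

The Bernoulli likelihood is unimodal, and $e^{\mathsf C_n}\le n+1$. By (6), the part of $\pi_n$ outside $\Theta_2$ therefore changes $q_*/q$ negligibly on good outputs. The proof of (8) needs only the upper bound $\log(q_*/p_x^n)\le Cn$ on the other outputs. The corresponding lower bound then follows from (8).

Proposition 5, the second statement in (24), and Step 2 do not use that $\nu$ vanishes outside $[0,L]$. Thus (31) holds, and $\Theta$ contains at least $(c_\star-o(1))L^{4/3}$ atoms. Now let $\Theta$ increase to $(0,1)$, whose Fisher length per trial is $\pi$. ∎
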